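\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C} \def\R{\mathbb R} \def\Z{\mathbb Z}
\def\bD{\mathbb D} \def\bS{\mathbb S}
\def\CP{\mathbb{CP}} \def\RP{\mathbb{RP}}
\def\cD{\mathcal D} \def\cE{\mathcal E} \def\cK{\mathcal K}
\def\cM{\mathcal M} \def\cN{\mathcal N} \def\cZ{\mathcal Z}
\def\del{\partial} \def\w{\omega}
\def\diag{\operatorname{diag}} \def\vol{\operatorname{vol}}
\def\SU{\operatorname{SU}} \def\U{\operatorname{U}}
\def\Real{\operatorname{Re}} \def\Imag{\operatorname{Im}}

\title{A short proof of the LeBrun-Mason correspondence\\
for the Tod-Kamada metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
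\maketitle

\begin{abstract}
Nakata proved that every admissible monopole on the de Sitter three-space defines
a self-dual Zollfrei metric on $S^2\times S^2$, and he determined its
LeBrun-Mason twistor space. We give a short, self-contained proof of this theorem.
The metric and its twistor map are obtained from the standard ones by two
rank-one modifications, both defined on the whole compact space, and a
Liouville argument shows that the two modifications agree. The null geodesics
then appear as components of the fibers of a proper map.
\end{abstract}

\noindent
{\it Mathematics Subject Classifications}: 53C28, 53C50, 53C22.\\
{\it Keywords}: twistor space, holomorphic disks, Zollfrei metric, monopole.

\section{Introduction}

LeBrun and Mason \cite{LM} found a correspondence between two kinds of objects:
\begin{itemize}
\item self-dual conformal structures of signature $(--++)$ on $S^2\times S^2$
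 which are {\it Zollfrei}, meaning that each maximal null geodesic is an
 embedded circle;
\item totally real embeddings of $\RP^3$ in $\CP^3$.
\end{itemize}
The four-manifold is recovered as a family of holomorphic disks in $\CP^3$ with
boundary on the embedded $\RP^3$. They showed that the correspondence is
one-to-one near the standard structures.

Tod \cite{Tod} and Kamada \cite{Kamada} had constructed $S^1$-invariant self-dual
metrics on $S^2\times S^2$ from monopoles on the de Sitter three-space, by a
Lorentzian form of LeBrun's ansatz \cite{LeBrun}. These metrics need not be close
to the standard one. Nakata \cite[Theorem 7.1]{Nakata} proved that they are all
Zollfrei, and that their twistor spaces are explicit pairs $(\CP^3,P_h)$, where
$h$ is a function on the two-sphere. The purpose of this article is to give a
simpler proof of his theorem, which is Theorem \ref{Thm:main} below.

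The proof in \cite{Nakata} obtains $h$ by inverting two Radon-type transforms. It
computes the twistor distribution from connection forms on the set where $S^1$
acts freely, treats the two fixed spheres in separate coordinates, and studies
the twistor map on one $\C^*$-orbit at a time. It also relies on Kamada's
criterion for the smooth extension of the metric, and on the characterization of
Zollfrei metrics in \cite[Theorem 5.14]{LM}.

We need none of these steps. In Section \ref{Sect:Monopole} we obtain $h$ from
an ordinary differential equation. In Section \ref{Sect:Standard} we write the
standard twistor map $\Psi_0$ as the singular value decomposition of a
$2\times2$ matrix. Section \ref{Sect:Twistor} contains the main argument. Let $f$
be the mean of $h$ over circles, and let $\del_s$ generate the $S^1$-action.
\begin{itemize}
\item Up to a conformal factor, the metric is the image of the standard metric
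 under the endomorphism $1+d^cf\otimes\del_s$ of $T(S^2\times S^2)$.
\item The twistor map is $e^F\cdot\Psi_0$, where $F$ is a Schwarz integral of $h$.
 Its differential differs from that of $\Psi_0$ by a unipotent endomorphism.
\item On the standard $\alpha$-planes one has $i\,dF=d^cf$, so the two
 modifications match.
\end{itemize}
The global statements follow from these facts by compactness.

Several ingredients come from earlier work. The submanifold $P_h$ and the disks,
including the function $F$, are Nakata's, and Lemma \ref{Lem:Liouville} is an
invariant form of a Fourier computation in \cite[Section 7]{Nakata}. Its proof is
Ward's Liouville argument \cite{Ward}, in the version for disks used by Mason
\cite{Mason}, who also describes the standard twistor space by $2\times 2$
matrices. Separation of variables by Legendre polynomials goes back to
\cite{Tod}. The relation between null geodesics and cotangent vectors of the
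twistor space is known in the holomorphic setting (see \cite{Belgun}), and we
prove the real statement that we need. From \cite{LM} we take the definition of
the twistor space and the local criterion for self-duality, both recalled in
Section \ref{Sect:Standard}. No result of \cite{Nakata}, \cite{Tod} or
\cite{Kamada} is assumed.

\section{Monopoles and generating functions}
\label{Sect:Monopole}

\paragraph{Admissible monopoles}
We identify the unit sphere $\bS^2$ with $\CP^1$ by stereographic projection, and
give it the complex orientation. Write $\check d$, $\check *$, $\Delta$ and
$\vol$ for its exterior derivative, Hodge operator, Laplacian and area form. The
de Sitter space is $S^3_1=\R\times\bS^2$, with coordinates $(t,y)$ and metric
$g_{S^3_1}=-dt^2+\cosh^2\!t\;g_{\bS^2}$. With the sign convention of
\cite{Nakata}, a function $V$ on $S^3_1$ satisfies
\begin{equation}\label{eq:star}
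 *\,dV=-V_t\cosh^2\!t\,\vol-dt\wedge\check *\,\check dV .
\end{equation}

\begin{Def}
A {\it monopole} is a pair of a smooth function $V$ and a smooth one-form $A$ on
$S^3_1$ with $dA=*\,dV$. It is {\it admissible} if $A(\del_t)=0$,
$\check d\,\check *A=0$, $V>0$, and $V\to1$, $V_t\to0$ uniformly as
$t\to\pm\infty$.
\end{Def}

An admissible monopole defines the metric
\begin{equation}\label{eq:g}
 g=(\cosh t)^{-2}\left(-V^{-1}(ds+A)^2+V g_{S^3_1}\right)
\end{equation}
on $\cM=S^1\times S^3_1$, where $s\in\R/2\pi\Z$. We regard $e^{t+is}$ as a
stereographic coordinate on a second sphere $S^2$. Then $\cM$ is the complement
of two spheres in $M=S^2\times\bS^2$. The vector field $\del_s$ is smooth on $M$
and vanishes on these two spheres. For $(V,A)=(1,0)$ the metric is
$g_0=-g_{S^2}+g_{\bS^2}$.

\paragraph{Generating functions}
For $h\in C^\infty(\bS^2)$, let $Rh(t,y)$ be the mean of $h$ over the circle
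$\{u\in\bS^2\mid u\cdot y=\tanh t\}$.

We use the following classical facts (see \cite{AH}). A series in orthonormal
spherical harmonics represents a smooth function if and only if its coefficients
decay faster than every power of the degree, and it then converges in $C^\infty$.
If $\psi$ is a spherical harmonic of degree $l$, then
$$ \Delta\psi=-l(l+1)\psi,\qquad R\psi=\phi_l(t)\,\psi,\qquad
   \phi_l(t):=p_l(\tanh t), $$
where $p_l$ is the Legendre polynomial. Legendre's equation reads
\begin{equation}\label{eq:Legendre}
 \cosh^2\!t\;\phi_l''=-l(l+1)\,\phi_l .
\end{equation}
Finally, $|p_{2k+1}'(0)|=(2k+1)|p_{2k}(0)|=(2k+1)4^{-k}\binom{2k}{k}\ge1$.

\begin{Prop}\label{Prop:h}
For every admissible monopole there is a unique $h\in C^\infty(\bS^2)$ of mean
zero such that
\begin{equation}\label{eq:VA}
 V=1+\del_tRh,\qquad A=-\check *\,\check d\,Rh .
\end{equation}
\end{Prop}

We call $h$ the {\it generating function} of $(V,A)$.

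\begin{proof}
By \eqref{eq:star}, the equation $d*dV=0$ is $(\cosh^2\!t\;V_t)_t=\Delta V$. Fix
an orthonormal basis of real spherical harmonics, and let $v(t)$ be the
coefficient in $V-1$ of a basis element $\psi$ of degree $l$. Then
$$ (\cosh^2\!t\;v')'=-l(l+1)\,v,\qquad v,v'\to0\quad(t\to\pm\infty). $$
If $l=0$, then $v$ is a combination of $1$ and $\tanh t$, so $v=0$. If $l\ge1$,
then $w=\phi_l'$ is a non-zero solution of the same equation by
\eqref{eq:Legendre}, and both $\cosh^2\!t\;w=p_l'(\tanh t)$ and
$\cosh^2\!t\;w'$ are bounded. The Wronskian $\cosh^2\!t\,(vw'-v'w)$ is constant
and tends to zero. Hence $v=c_\psi w$ for a unique constant $c_\psi$.

We have $|w(0)|=|p_l'(0)|\ge1$ for odd $l$, and
$|w'(0)|=l(l+1)|p_l(0)|\ge1$ for even $l\ge2$. So
$|c_\psi|\le|v(0)|+|v'(0)|$. This decays faster than every power of $l$, because
$V$ and $V_t$ are smooth on $\{t=0\}$. Thus $h=\sum_{l\ge1}c_\psi\psi$ is smooth,
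and it is the only function of mean zero with $V=1+\del_tRh$.

By \eqref{eq:Legendre} we have $\cosh^2\!t\;\del_t^2Rh=\Delta Rh$. By
\eqref{eq:star}, this says that $A'=-\check *\,\check d\,Rh$ satisfies
$dA'=*\,dV$. Since $S^3_1$ is simply connected, $A-A'=d\varphi$ for some function
$\varphi$. Both $A$ and $A'$ vanish on $\del_t$ and are annihilated by
$\check d\,\check *$. Hence $\varphi_t=0$ and $\Delta\varphi=0$, so $A=A'$.
\end{proof}

\section{Standard model}
\label{Sect:Standard}

\paragraph{The LeBrun-Mason twistor space}
Consider a metric of signature $(--++)$ on $M$. The totally null two-planes in
$T_\C M$ form two $\CP^1$-bundles. We fix one of them and call its members
{\it $\alpha$-planes}. The real $\alpha$-planes form a circle bundle $\cZ_\R$,
which bounds a closed disk bundle $\pi:\cZ_+\to M$ of $\alpha$-planes. Let $\w$
be a holomorphic fiber coordinate.

The Levi-Civita connection lifts each $\alpha$-plane horizontally to the point of
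$\cZ_+$ that it represents. These lifts and $\del_{\bar\w}$ span a subbundle
$\cE\subset T_\C\cZ_+$ of rank three. Along $\cZ_\R$ we have
$\cE=\cD_\C\oplus\C\,\del_{\bar\w}$, where $\cD\subset T\cZ_\R$ is a real
two-plane field. The metric is self-dual, for the appropriate orientation, if and
only if $\cD$ is integrable \cite[Section 3]{LM}.

The twistor space of a self-dual Zollfrei metric on $M$ is obtained from $\cZ_+$
by collapsing each leaf of $\cD$ to a point. Its complex structure extends the
one on $\cZ_+\setminus\cZ_\R$ with $T^{0,1}=\cE$ \cite{LM}. So the twistor space
is $(\CP^3,P)$, for a submanifold $P\subset\CP^3$, if there is a smooth map
$\Psi:\cZ_+\to\CP^3$ with the following properties.
\begin{itemize}
\item[(T1)] $\Psi:\cZ_\R\to P$ is a fiber bundle whose fibers are the leaves of
 $\cD$.
\item[(T2)] $\Psi:\cZ_+\setminus\cZ_\R\to\CP^3\setminus P$ is biholomorphic.
\end{itemize}
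Indeed, these give a homeomorphism from $\CP^3$ to the twistor space which is
holomorphic off $P$, and hence everywhere by removal of singularities.

\paragraph{The disk bundle of $g_0$}
For a column vector $a=(a_0,a_1)^T$ in $S^3\subset\C^2$, put
$ja=(-\bar a_1,\bar a_0)^T$. The matrix $(a,ja)$ lies in $\SU(2)$. We project
$S^3\times S^3$ onto $M$ by
$$ (a,b)\longmapsto\bigl(e^{t+is},\,y\bigr)=\bigl(a_0/a_1,\,[b]\bigr). $$
Let $J$ be the product complex structure of $M=\CP^1\times\CP^1$, so that
$J\del_t=\del_s$. On $S^3\times S^3$ consider the complex vector fields
$$ X=a_1\del_{\bar a_0}-a_0\del_{\bar a_1},\qquad
   Y=b_1\del_{\bar b_0}-b_0\del_{\bar b_1}. $$
They satisfy
\begin{equation}\label{eq:X}
 Xa=0,\qquad X(ja)=a,\qquad \bar Xa=-ja,\qquad \bar X(ja)=0,
\end{equation}
and the same holds for $Y$ and $b$. We denote vectors and their projections by
the same letters. Then $X,Y$ is a basis of $T^{0,1}M$ at each point. The only
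non-zero inner products among $X,Y,\bar X,\bar Y$ are
$g_0(Y,\bar Y)=-g_0(X,\bar X)=2$. Hence
$$ L_1=X+\w\bar Y,\qquad L_2=Y+\w\bar X $$
span a totally null plane for each $\w\in\C$, and we take these planes as
$\alpha$-planes. If $|\w|=1$, then $\bar L_1=\bar\w L_2$ and the plane is real.
If $|\w|\neq1$, then $L_1,L_2,\bar L_1,\bar L_2$ are independent.

Let $\bD=\{|\w|\le1\}$, and let $\U(1)^2$ act on $S^3\times S^3\times\bD$ by
$(a,b,\w)\mapsto(\tau_1a,\tau_2b,\tau_1^2\tau_2^2\w)$. This action only rescales
$L_1$ and $L_2$. Therefore the disk bundle of $g_0$ is
$$ \cZ_+=(S^3\times S^3\times\bD)/\U(1)^2,\qquad \cZ_\R=\{|\w|=1\}. $$

\paragraph{The standard twistor map}
We identify $\C^4$ with the space of $2\times2$ matrices by
$$ (z_0,z_1,z_2,z_3)\longleftrightarrow
   \begin{pmatrix}z_0&-z_2\\ z_1&z_3\end{pmatrix}. $$
The real slice $\{z_3=\bar z_0,\ z_2=\bar z_1\}$ becomes
$\RP^3=\{[u]\mid u\in\SU(2)\}$. The group $\C^*$ acts on $\CP^3$ by
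$\mu\cdot[m]=[m\diag(\mu,1)]$. When the first column of $m$ is non-zero, we write
$\eta(m)\in\bS^2$ for its class, which is $\C^*$-invariant. Now put
\begin{equation}\label{eq:m}
 m=b\,a^T+\w\,jb\,(ja)^T=(b,jb)\begin{pmatrix}1&0\\0&\w\end{pmatrix}(a,ja)^T .
\end{equation}
The action of $\U(1)^2$ multiplies $m$ by $\tau_1\tau_2$, so $\Psi_0=[m]$ is a
map $\cZ_+\to\CP^3$. The columns of $m$ are
\begin{equation}\label{eq:columns}
 a_0\,b-\w\bar a_1\,jb\qquad\text{and}\qquad a_1\,b+\w\bar a_0\,jb .
\end{equation}

Let $e^{i\sigma}\in\U(1)$ act on $\cZ_+$ by
$a\mapsto\diag(e^{i\sigma/2},e^{-i\sigma/2})\,a$. The generator $S$ of this
action projects to $\del_s$. The map $\Psi_0$ is $\U(1)$-equivariant, and
\begin{equation}\label{eq:S}
 Sm\equiv i\,m\diag(1,0)\pmod{\C m}.
\end{equation}

For a map into $\CP^3$, we write $d'$ for the $(1,0)$-part of its complexified
differential. Thus $d'\Psi_0(v)$ is the class of $vm$ modulo $\C m$.

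\begin{Lem}\label{Lem:standard}
\begin{enumerate}
\item $\Psi_0^{-1}(\RP^3)=\cZ_\R$, and $(\Psi_0,y):\cZ_\R\to\RP^3\times\bS^2$ is a
 diffeomorphism.
\item $L_1m=L_2m=0$. At every point, $d'\Psi_0$ is surjective and its kernel is
 spanned by $L_1$, $L_2$ and $\del_{\bar\w}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The singular values of $m$ are $1$ and $|\w|$, so $m$ is a multiple of a unitary
matrix exactly when $|\w|=1$. Every point of $\cZ_\R$ has a representative with
$\w=1$. So by \eqref{eq:m}, the inverse of $(\Psi_0,y)$ is
$([u],[b])\mapsto(u^T\bar b,\,b,\,1)$.

By \eqref{eq:X} we have $\bar Xm=-b\,(ja)^T$, $\bar Ym=-jb\,a^T$,
$Xm=-\w\bar Ym$ and $Ym=-\w\bar Xm$. Hence $L_1m=L_2m=0$. The matrices $m$,
$\bar Xm$, $\bar Ym$ and $\del_\w m=jb\,(ja)^T$ form a basis of $\C^4$. So
$d'\Psi_0$ is surjective, and its kernel has dimension three.
\end{proof}

\section{Twistor correspondence}
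\label{Sect:Twistor}

\paragraph{Main theorem}
For $h\in C^\infty(\bS^2)$, Nakata's submanifold is
$$ P_h=\bigl\{[z]\in\CP^3\ \big|\ z_3=\bar z_0\,e^{-h(z_1/z_0)},\
        z_2=\bar z_1\,e^{-h(z_1/z_0)}\bigr\}. $$
In terms of matrices, it is the image of the embedding
$$ \iota:\RP^3\longrightarrow\CP^3,\qquad \iota[u]=e^{h(\eta(u))}\cdot[u]. $$

\begin{Thm}[Nakata]\label{Thm:main}
Let $(V,A)$ be an admissible monopole with generating function $h$. The metric
\eqref{eq:g} extends to a smooth self-dual Zollfrei metric on $S^2\times S^2$,
whose LeBrun-Mason twistor space is $(\CP^3,P_h)$. The submanifold $P_h$ is
totally real. The fibers of the disk bundle are mapped to embedded holomorphic
disks with boundary on $P_h$. Each of them generates $H_2(\CP^3,P_h;\Z)$, and
their interiors foliate $\CP^3\setminus P_h$.
\end{Thm}

\paragraph{Holomorphic disks}
On $\cZ_\R$ the matrix $m$ is unitary, so $H=h(\eta(m))$ is a smooth
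$\U(1)$-invariant function there. Expand $H=\sum_{k\in\Z}H_k(a,b)\,\w^k$, and put
$$ f=H_0,\qquad F=H_0+2\sum_{k>0}H_k\,\w^k,\qquad \Psi=e^F\cdot\Psi_0 . $$
The coefficients $H_k$ and all their derivatives decay rapidly in $k$. Hence $f$
is a smooth real function on $M$, while $F$ is a smooth function on $\cZ_+$,
holomorphic in $\w$, with
$$ SF=0,\qquad F|_{\w=0}=f,\qquad \Real F=H\ \text{ on }\cZ_\R . $$
In particular $\Psi:\cZ_+\to\CP^3$ is smooth, and holomorphic on each fiber.

Over $\cM$ we have $|a_0|^2-|a_1|^2=\tanh t$. So by \eqref{eq:columns}, as $\w$
runs over the unit circle, $\eta(m)$ runs at constant speed around the circle
$u\cdot y=\tanh t$. Hence $f=Rh$ on $\cM$.

\paragraph{The metric}
Put $d^cf=-df\circ J$, and define a smooth endomorphism $B$ of $TM$ by
$$ Bv=v+d^cf(v)\,\del_s . $$

\begin{Lem}\label{Lem:metric}
$B$ is invertible everywhere, and $g$ extends to the smooth metric
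$(\det B)\,g_0(B^{-1}\cdot\,,B^{-1}\cdot)$ on $M$.
\end{Lem}

\begin{proof}
On $\cM$, the equations \eqref{eq:VA} give
$$ d^cf=f_t\,ds+\check *\,\check df=(V-1)\,ds-A . $$
So $\det B=1+d^cf(\del_s)$ equals $V>0$ on $\cM$. It equals $1$ on
$M\setminus\cM$, where $\del_s=0$. On $\cM$ we also have
$(ds+A)(Bv)=V\,ds(v)$, and $B$ does not change the projection of $v$ to $S^3_1$.
Substituting in \eqref{eq:g} gives $g(Bv,Bv)=V g_0(v,v)$.
\end{proof}

Thus $B$ carries the $\alpha$-planes of $g_0$ to those of $g$. From now on we
regard $\cZ_+$ as the disk bundle of $g$, the point $(a,b,\w)$ representing the
plane spanned by $BL_1$ and $BL_2$. The symbols $\cD$ and $\cE$ refer to $g$.

\paragraph{The differential of $\Psi$}
The next identity links the metric to the disks.

\begin{Lem}\label{Lem:Liouville}
$i\,L_kF=d^cf(L_k)$ for $k=1,2$.
\end{Lem}

\begin{proof}
The functions $L_1F$ and $L_2F$ are holomorphic in $\w$, and at $\w=0$ they equal
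$Xf$ and $Yf$. On $|\w|=1$, both $L_1$ and $\bar L_1=\bar\w L_2$ annihilate $m$.
Hence $L_1(F+\bar F)=2L_1H=0$ there, that is,
$$ L_1F=-\w\,\overline{L_2F}\qquad(|\w|=1). $$
The left side has only Fourier modes $\ge0$, and the right side has only modes
$\le1$. Reading the constant term on the left and the coefficient of $\w$ on the
right, we get $L_1F=Xf-\w\bar Yf$. Since $JX=-iX$ and $J\bar Y=i\bar Y$, this is
the claim for $k=1$. The case $k=2$ is symmetric.
\end{proof}

\begin{Lem}\label{Lem:kernel}
At every point, $d'\Psi$ is surjective. Its kernel $\cK$ is spanned by
$\del_{\bar\w}$ and the vectors $\tilde L_k=L_k+d^cf(L_k)\,S$ $(k=1,2)$, and
$\pi_*\tilde L_k=BL_k$.
\end{Lem}

\begin{proof}
The map $\Psi$ is represented by the matrix $m\diag(e^F,1)$. For a complex tangent
vector $v$, \eqref{eq:S} gives
$$ v\bigl(m\diag(e^F,1)\bigr)\equiv\bigl(vm-i\,(vF)\,Sm\bigr)\diag(e^F,1) $$
modulo that matrix. So, up to an isomorphism of the targets, $d'\Psi$ is
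$d'\Psi_0$ composed with $v\mapsto v-i(vF)S$. Since $SF=0$, the latter map has
the inverse $v\mapsto v+i(vF)S$. Now apply Lemma \ref{Lem:standard} and Lemma
\ref{Lem:Liouville}.
\end{proof}

\paragraph{Double fibration}
We first treat the boundary of $\cZ_+$, and then its interior.

\begin{Prop}\label{Prop:boundary}
The map $(\Psi,y):\cZ_\R\to P_h\times\bS^2$ is a diffeomorphism, and the fibers of
$\Psi|_{\cZ_\R}$ are the leaves of $\cD$. In particular $g$ is self-dual and
{\rm(T1)} holds.
\end{Prop}

\begin{proof}
Define $\Phi:\cZ_\R\to\cZ_\R$ by $\Phi(p)=e^{i\Imag F(p)}\cdot p$. As $F$ is
$\U(1)$-invariant, $\Phi$ is a diffeomorphism, with inverse
$p\mapsto e^{-i\Imag F(p)}\cdot p$. It preserves $y$. Since $\Real F=H$ and
$\Psi_0$ is equivariant, $\Psi=\iota\circ\Psi_0\circ\Phi$ on $\cZ_\R$. The first
assertion now follows from Lemma \ref{Lem:standard}.

Let $\tilde\Sigma$ be a fiber of $\Psi|_{\cZ_\R}$. It is mapped diffeomorphically
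to $\bS^2$ by $y$, so $\pi$ embeds it as a sphere $\Sigma\subset M$. The vectors
$\tilde L_k$ are tangent to $\cZ_\R$ and $\del_{\bar\w}$ is not. So by Lemma
\ref{Lem:kernel}, $T_\C\tilde\Sigma$ is spanned by $\tilde L_1$ and $\tilde L_2$.
Hence for $p\in\tilde\Sigma$, the tangent plane of $\Sigma$ at $\pi(p)$ is the
$\alpha$-plane $p$.

In particular $g$ vanishes on $T\Sigma$. The Koszul formula then gives
$g(\nabla_uv,w)=0$ for all vector fields $u,v,w$ tangent to $\Sigma$. Since
$T\Sigma^\perp=T\Sigma$, the tangent planes of $\Sigma$ are parallel along
$\Sigma$. This means that $\tilde\Sigma$ is horizontal, so it is a leaf of $\cD$.
\end{proof}

\begin{Prop}\label{Prop:interior}
We have $\cK=\cE$, and {\rm(T2)} holds.
\end{Prop}

\begin{proof}
Modulo $\del_{\bar\w}$, the vector $\tilde L_k$ differs from the horizontal lift
of $BL_k$ by a multiple $c_k\del_\w$. In a local trivialization, the components
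of both vectors modulo $\del_{\bar\w}$ are polynomials in $\w$, and hence so is
$c_k$. By Proposition \ref{Prop:boundary}, $c_k=0$ for $|\w|=1$. So $c_k\equiv0$
and $\cK=\cE$.

Let $|\w|<1$. Then $BL_1,BL_2$ and their conjugates are independent, so
$\cK\cap\overline{\cK}=0$. Thus $d\Psi$ kills no non-zero real vector, and $\Psi$
is a local biholomorphism on $\cZ_+\setminus\cZ_\R$.

Next suppose that $|\w|<1$ and $\Psi(a,b,\w)\in P_h$. The matrices in $P_h$ have
non-zero orthogonal columns, and this property is $\C^*$-invariant. The Hermitian
product of the columns \eqref{eq:columns} is $(1-|\w|^2)a_0\bar a_1$, so
$a_0a_1=0$. Then $\eta(m)$ does not depend on $\w$, and $F$ is the constant
$h(\eta(m))$ on this disk. Comparing with the definition of $\iota$, we get
$[m]\in\RP^3$. This contradicts Lemma \ref{Lem:standard}.

Therefore $\Psi^{-1}(P_h)=\cZ_\R$. As $\cZ_+$ is compact,
$\Psi:\cZ_+\setminus\cZ_\R\to\CP^3\setminus P_h$ is a proper local
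diffeomorphism, and so a covering map. Its source is connected. Its target is
connected and simply connected, because $P_h$ has real codimension three. Hence
it is bijective.
\end{proof}

\paragraph{Zollfrei condition}
It remains to find the null geodesics.

\begin{Prop}\label{Prop:Zollfrei}
Every maximal null geodesic of $g$ is an embedded circle.
\end{Prop}

\begin{proof}
Let $\cN\subset T^*M$ be the seven-manifold of non-zero null covectors, and let
$\theta_M$ and $\theta_P$ be the tautological one-forms of $T^*M$ and $T^*P_h$.
The kernel of $d\theta_M|_\cN$ is the line spanned by the Hamiltonian vector
field $G$ of the geodesic flow. The orbits of $G$ project to the null geodesics.

Each $\xi\in\cN$ annihilates exactly one real $\alpha$-plane
$\rho(\xi)\in\cZ_\R$, namely the one with $\w=-\xi(BX)/\xi(B\bar Y)$. So the
covector $\pi^*\xi$ on $\cZ_\R$ at $\rho(\xi)$ annihilates $\cD$. By (T1), there
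is a unique non-zero covector $\kappa(\xi)$ on $P_h$ at $\Psi(\rho(\xi))$ with
\begin{equation}\label{eq:kappa}
 \pi^*\xi=\Psi^*\kappa(\xi)\qquad\text{at }\rho(\xi).
\end{equation}
This defines a smooth map $\kappa:\cN\to T^*P_h\setminus0$. Evaluating
\eqref{eq:kappa} on $d\rho(v)$ for $v\in T_\xi\cN$, we find
$\kappa^*\theta_P=\theta_M|_\cN$.

It follows that $\ker d\kappa\subset\ker(d\theta_M|_\cN)=\R G$. As
$\dim T^*P_h=6$, equality holds and $\kappa$ is a submersion. Moreover $\kappa$
is proper, because it is homogeneous of degree one and $\cN/\R_+$ is compact. So
the orbits of $G$ are the components of the compact one-manifolds
$\kappa^{-1}(\text{point})$, and they are circles.

Each such circle is immersed in $M$, since $G$ projects to the vector dual to
$\xi$. Suppose that two of its points $\xi,\xi'$ lie over the same point of $M$.
Then $\rho(\xi)$ and $\rho(\xi')$ have the same image under $(\Psi,y)$, so they
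coincide by Proposition \ref{Prop:boundary}. Now \eqref{eq:kappa} gives
$\xi=\xi'$. Hence the circle is embedded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Lemma \ref{Lem:metric} and Propositions \ref{Prop:boundary}, \ref{Prop:interior}
and \ref{Prop:Zollfrei} show that $g$ is a smooth self-dual Zollfrei metric with
twistor space $(\CP^3,P_h)$.

Since $d'\Psi$ is surjective and kills $\del_{\bar\w}$, it maps $T_\C\cZ_\R$ onto
$T^{1,0}\CP^3$. So $TP_h$ spans $T\CP^3$ over $\C$, and $P_h$ is totally real. On
each fiber of $\cZ_+$, the map $\Psi$ is injective by Proposition
\ref{Prop:boundary} and (T2), and it is an immersion because
$\del_\w\notin\cK$. The interiors of these disks foliate $\CP^3\setminus P_h$ by
(T2).

Finally, the quadric $\{\det=0\}$ is disjoint from $P_h$. Its intersection number
is $2$ with a line, and $1$ with each disk, since
$\det(m\diag(e^F,1))=e^F\w$. By the exact sequence of the pair, the class of a
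line generates a subgroup of index two in $H_2(\CP^3,P_h;\Z)$. So the
intersection number is an isomorphism of this group onto $\Z$, and each disk is a
generator.
\end{proof}

\section{Concluding remarks}

\paragraph{The role of positivity}
The map $\Psi$ is defined for every smooth $h$. Lemmas \ref{Lem:Liouville} and
\ref{Lem:kernel}, and the first assertion of Proposition \ref{Prop:boundary},
hold in this generality. The condition $V>0$ is used only to invert $B$, and it
cannot be weakened. On the section $\{\w=0\}\cong M$, the vector
$\tilde L_1=BX$ is proportional over $\cM$ to $\del_t+iV\del_s$, where
$V=1+\del_tRh$. So $d\Psi(\del_t)=0$ wherever $V$ vanishes. This complements
Nakata's observation \cite[Section 7]{Nakata} that the disks do not form a
foliation when $V$ takes a negative value.

\end{document}
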